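\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\ga{\mathfrak{a}}
\def\gp{\mathfrak{p}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\title{Mean Value Operators on Euclidean\\ and Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=G/K$ be a riemannian symmetric space of noncompact type, or euclidean
space with an arbitrary compact isotropy group. We prove that the operator of
averaging over the translates of any $K$--orbit maps $C^\infty(X)$ onto itself.
This settles the higher rank problem left open by Christensen, Gonzalez and
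Kakehi. We deduce it from a general theorem: every nonzero compactly supported
distribution on $\R^n$ built from subanalytic data is invertible in the sense of
Ehrenpreis.
\end{abstract}

\section{Introduction}\label{sec1}

A homogeneous space $X=G/K$ with $K$ compact has one invariant averaging operator
for each $K$--orbit, the {\em mean value operator}
$$
M^xf(gK)=\int_K f(gkx)\,dk,\qquad x\in X .
$$
In rank one these are the averages over spheres of fixed radius. We ask whether
$M^xf=h$ has a smooth solution for every smooth $h$. For invariant differential
operators on symmetric spaces of noncompact type, the corresponding statement is
Helgason's theorem \cite{H1}. Ehrenpreis \cite{E} showed that a convolution
operator on $\R^n$ is onto exactly when the Fourier transform of its kernel is
slowly decreasing, and this criterion was carried over to symmetric spaces in
\cite{CGK} and \cite{GWK}. For $M^x$ the function to be tested is the spherical
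function $\varphi_\lambda(x)$, regarded as a function of $\lambda$.

So far the test has needed an explicit formula or a good series for
$\varphi_\lambda$. Spheres in euclidean and hyperbolic space were treated by Lim
\cite{L}; see also \cite{OY}. Christensen, Gonzalez and Kakehi \cite{CGK} proved
that $M^x$ is onto when $X$ has rank one, when $G$ is complex, and when $x$ lies
far enough from the walls of the Weyl chamber. They left the remaining points of a
general higher rank space open. We know of no later solution, nor of a result for
a general compact subgroup of $O(n)$. The difficulty is that one needs a lower
bound for an oscillatory integral, uniform in the direction of $\lambda$, while
the critical points of the phase degenerate and collide as that direction moves.

Our euclidean setting is that of Wolf's paper \cite{W}. There a spherical
function is treated as an average of exponentials, holomorphic in the parameter.
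Two such averages are told apart by taking a polynomial that vanishes at one
parameter but not at the other, and turning it into a differential operator by
Fourier transform. Our argument resembles this device, with variable and parameter interchanged.
Derivatives in $\lambda$ multiply the averaging measure by polynomials, and a
well chosen polynomial suppresses all its singularities except one cluster. That
a single singularity can force invertibility is an old principle; see
\cite[\S16.3]{Ho} and \cite{Ab}. The new step is to choose the cluster and the
polynomial uniformly when singularities collide. The main results are Theorems
\ref{lowerbound} and \ref{euclid} on euclidean space, and Theorems \ref{symm} and
\ref{meanvalue} on symmetric spaces.

\section{Background on Spherical Functions}\label{sec2}

We consider two kinds of space $X=G/K$.

In the {\em euclidean case}, $K$ is a closed subgroup of $O(n)$, $G=\R^n\cdot K$
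and $X=\R^n$. We set $\ga=\R^n$ and $\rho=0$, and let $A:X\to\ga$ be the identity.

In the {\em noncompact case}, $G$ is a connected noncompact semisimple Lie group
with finite center and $K$ is a maximal compact subgroup. The Iwasawa
decomposition $g\in N\exp(A(gK))K$ defines a real analytic map $A:X\to\ga$, and
$\rho$ is half the sum of the positive restricted roots, counted with
multiplicity. The exponential map is an analytic diffeomorphism from the tangent
space $\gp$ onto $X$. We use it to identify $X$ with a euclidean space.

In both cases the spherical functions are the averages
\begin{equation}\label{sph}
\varphi_\lambda(x)=\int_K e^{(i\lambda+\rho)(A(kx))}\,dk,
\qquad \lambda\in\ga^*_\C .
\end{equation}
See \cite{W} for the first case and \cite[Ch.~IV]{H2} for the second. A compactly
supported $K$--invariant distribution $\mu$ on $X$ defines an operator and a symbol,
$$
T_\mu f(gK)=\mu\bigl(y\mapsto f(gy)\bigr),\qquad
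s_\mu(\lambda)=\mu(\varphi_\lambda).
$$
Thus $T_\mu$ is right convolution by the reflection of $\mu$, and $s_\mu$ is the
spherical transform of that reflection. The symbol is entire, and it vanishes
identically only if $\mu=0$. If $\mu$ is the invariant probability measure on $Kx$,
then $T_\mu=M^x$ and $s_\mu(\lambda)=\varphi_\lambda(x)$.

We write $\widehat u(\zeta)=u(e^{-i\zeta\cdot x})$. An entire function $s$ on
$\C^n$ is {\em slowly decreasing} if there is $C>0$ such that
$$
\sup\{|s(\zeta)| : |\zeta-\xi|\le C\log(2+|\xi|)\}\ \ge\ (C+|\xi|)^{-C}
\quad\text{for all }\xi\in\R^n .
$$
We use the following known criteria.

\begin{theorem}\label{criterion}
{\rm 1. (\cite{E}, \cite[\S16.5]{Ho})} If $u$ is a compactly supported distribution
on $\R^n$ and $\widehat u$ is slowly decreasing, then convolution by $u$ maps each
of $C^\infty(\R^n)$ and $\cD'(\R^n)$ onto itself.

{\rm 2. (\cite{CGK}, \cite{GWK})} In the noncompact case, if $s_\mu$ is slowly
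decreasing, then $T_\mu$ maps $C^\infty(X)$ onto itself and has a fundamental
solution in $\cD'(X)$.
\end{theorem}

\section{Background on Subanalytic Functions}\label{sec3}

{\em Subanalytic} will always mean globally subanalytic, that is, definable in
$\R_{\rm an}$. This includes semialgebraic functions and restrictions of analytic
functions to compact cubes, and it is stable under composition. A function is
{\em constructible} if it is a real polynomial in subanalytic functions and in
logarithms of positive subanalytic functions. Let $Y$ be a subanalytic set. We
need three facts.

\medskip
\noindent{\bf Integration} (\cite{CM}, extending \cite{CLR}). If $f$ is
constructible on $Y\times\R^m$ and every $f(y,\cdot)$ is integrable, then
$y\mapsto\int f(y,x)\,dx$ is constructible.

\medskip
\noindent{\bf Finiteness} (\cite{DMM}). If $g$ is constructible on $Y\times\R$,
then the number of components of $\{x:g(y,x)>0\}$ is bounded independently of $y$.
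This holds because $g$ is definable in the o--minimal structure $\R_{\rm an,exp}$.

\medskip
\noindent{\bf Preparation} (\cite{P}, \cite{LR}). Given finitely many subanalytic
functions $f_i$ on $Y\times\R$, one can partition $Y\times\R$ into finitely many
subanalytic cells, of two types. The nonempty fibers over $Y$ of a cell of the
first type are points. Those of a cell of the second type are open intervals, and
on such a cell
\begin{equation}\label{prep}
\begin{aligned}
f_i(y,x)&=a_i(y)\,|x-\theta(y)|^{r_i}\,U_i(\psi(y,x)),\\
\psi(y,x)&=\bigl(c(y),\ c_-(y)|x-\theta(y)|^{-1/p},\ c_+(y)|x-\theta(y)|^{1/p}\bigr).
\end{aligned}
\end{equation}
Here $x\ne\theta(y)$ on the cell, $r_i$ is rational, $p$ is a positive integer, and
$a_i,\theta,c_\pm$ and the vector $c$ are subanalytic. The map $\psi$ is bounded,
and each $U_i$ is analytic and positive near the closure of its image.
\medskip

Let $\cA(\R^n)$ be the space of finite sums of distributions
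\begin{equation}\label{classA}
\phi\mapsto\int_{\R^m}(\partial^\alpha\phi)(F(y))\,a(y)\,dy ,
\end{equation}
where $F:\R^m\to\R^n$ is bounded and subanalytic, and $a:\R^m\to\C$ is integrable
with subanalytic real and imaginary parts. We call its elements {\em subanalytic
distributions}. They have compact support.

\begin{lemma}\label{closure}
The space $\cA(\R^n)$ is stable under complex conjugation, convolution, and
multiplication by real analytic functions. Direct image under an analytic map
$\R^n\to\R^\ell$ carries it into $\cA(\R^\ell)$. It contains

{\rm 1.} every distribution with finite support;

{\rm 2.} the image of an analytic density on a compact analytic manifold under an
analytic map to $\R^n$;

{\rm 3.} $k$--dimensional Hausdorff measure on a bounded subanalytic set of
dimension $k$.
\end{lemma}

\noindent{\bf Proof.} The stability assertions follow from Fubini's theorem, the
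Leibniz rule and the chain rule, since $F$ takes values in a compact cube. For 1,
take $F$ constant. For 2, cover the manifold by finitely many closed coordinate
cubes, and remove from each the union of the preceding ones. For 3, cell
decomposition writes the set, up to a null set, as finitely many $C^1$ subanalytic
graphs over open subsets of coordinate $k$--planes. Their area elements are
subanalytic, and are integrable because the set has finite $k$--volume.
\hfill$\square$

\section{Tame Functions on the Line}\label{sec4}

Let $B\ge2$ be an integer. We say that a locally integrable function $g:\R\to\R$ is
{\em $B$--tame} if there is a nonempty set $\Sigma\subset\R$ of at most $B$ points,
its {\em singular set}, with the following property. Put
$d(x)=\operatorname{dist}(x,\Sigma)$. Whenever $0<r\le d(x)$, the function $g$
extends holomorphically from the real diameter to the disc $|z-x|<r/B$, and
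\begin{equation}\label{tame}
|g(z)|\le\frac Br\int_{x-r/2}^{x}|g(s)|\,ds\qquad\text{for }|z-x|<r/B .
\end{equation}
Translations, dilations and scalar multiples preserve this condition. If $Q$ is a
real polynomial of degree at most $B$ with real roots, then $Qg$ is $3^BB$--tame.
To see this, add the roots to $\Sigma$; then $|Q|$ varies by a factor of at most
$3^B$ on $|z-x|\le r/2$.

The noetherian argument in the next proof is the one behind the Bernstein
inequalities for analytic families in \cite{FY}.

\begin{lemma}\label{constrtame}
Let $g$ be constructible on $Y\times\R$, with every $g(y,\cdot)$ locally integrable.
Then there is one $B$ for which every $g(y,\cdot)$ is $B$--tame.
\end{lemma}

\noindent{\bf Proof.} Prepare the subanalytic functions $f_i$ that occur in $g$.
Let the singular set of $g(y,\cdot)$ consist of $0$ and the one--point fibers over
$y$. It suffices to consider one cell of the second type. Let $(y,x)$ be in that
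cell and $0<r\le d(x)$. Put $\kappa=r/(x-\theta(y))\in[-1,1]$ and
$\psi(y,x)=(z',z_-,z_+)$. For real $|v|<1$, formula (\ref{prep}) gives
$f_i(y,x+rv)=A_i\phi_i$, where $A_i$ is independent of $v$ and
$$
\phi_i=(1+\kappa v)^{r_i}\,
U_i\bigl(z',\,z_-(1+\kappa v)^{-1/p},\,z_+(1+\kappa v)^{1/p}\bigr).
$$
So $v\mapsto g(y,x+rv)$ is a real linear combination of finitely many fixed
products of the $\phi_i$ and $\log\phi_i$. Normalize the vector of coefficients to
length $1$ and treat it as a further parameter. Then $g(y,x+rv)$ is a scalar
multiple of $\Phi(w,v)$, where $w$ lies in a fixed compact set $W$ and $\Phi$ is a
fixed function, holomorphic near $W\times\{0\}$.

Write $\Phi=\sum_k e_k(w)v^k$ and fix $w_0\in W$. The germs of the $e_k$ generate
an ideal of $\cO_{w_0}$, and finitely many of them, $e_0,\dots,e_N$, suffice. Let $I$
be the ideal that these generate in $\cO_{(w_0,0)}$. Then $\Phi\in I+(v^k)$ for every
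$k$, so $\Phi\in I$ by Krull's intersection theorem. By compactness of $W$ there are
$N$, $C$ and $0<\delta<1$ such that
$$
|\Phi(w,v)|\le C\max_{k\le N}|e_k(w)|\qquad(w\in W,\ v\in\C,\ |v|<\delta).
$$
Hence the nonzero functions $\Phi(w,\cdot)$, divided by $\max_{k\le N}|e_k(w)|$, form
a normal family on $|v|<\delta$, and none of its limits is the zero function. Their
$L^1$ norms on $[-\delta/2,0]$ are therefore bounded below. This is (\ref{tame}) for
large $B$. \hfill$\square$
\medskip

Next we choose the cluster of singularities. The left end of the support need not
serve, because a much stronger singularity may follow just behind it. We take the
last singular point at which the accumulated mass jumps.

\begin{lemma}\label{select}
Let $G_j\ge0$ be a sequence of compactly supported $B$--tame functions with
positive integrals, and put $D=2B^2$. After passing to a subsequence, there are
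numbers $M_j>0$, and points $a_j$ within distance $1$ of the support of $G_j$, such
that $H_j(x)=M_j^{-1}G_j(a_j+x)$ satisfies
\begin{equation}\label{normal}
\int_{-\infty}^{-1}H_j\to0,\qquad \int_{-\infty}^{1}H_j=1,\qquad
\int_{-\infty}^{x}H_j\le C(1+|x|)^D ,
\end{equation}
with $C$ independent of $j$ and $x$.
\end{lemma}

\noindent{\bf Proof.} We suppress $j$. We may assume that the singular set
$\{p_1<\dots<p_l\}$ has constant cardinality. Put $\Gamma(x)=\int_{-\infty}^xG$ and
$$
\tau_i=\Gamma(p_i-1)/\Gamma(p_i+1)\in[0,1],
$$
with $0/0=1$. Pass to a subsequence along which each $\tau_i$ converges. By
analyticity, the left end of the support is a singular point, and its ratio is $0$.
So at least one of the limits is $0$. Let $i_0$ be the largest index with
$\tau_{i_0}\to0$, and put $a=p_{i_0}$ and $M=\Gamma(a+1)$. For large $j$ we have
$\tau_{i_0}<1$, so $M>0$ and $[a-1,a+1]$ meets the support. The first two assertions
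of (\ref{normal}) follow, as does the third for $x\le1$.

Let $x>1$, and consider the increase of $\log\Gamma$ over $[a+1,a+x]$. The part of
this interval where $d<1$ is covered by the intervals $[p_i-1,p_i+1]$ with $i>i_0$.
It contributes at most $\sum_{i>i_0}\log(1/\tau_i)$, which is bounded. On the rest,
(\ref{tame}) with $r=d$ gives $\Gamma'/\Gamma\le B/d$. The integral of $1/|s-p_i|$
over the part of an interval of length $x-1$ where $|s-p_i|\ge1$ is at most
$2\log x$. So the rest contributes at most $2B^2\log x$. Thus
$\Gamma(a+x)\le CMx^D$. \hfill$\square$
\medskip

Now we remove the other singularities by means of a polynomial.

\begin{lemma}\label{separate}
Let $H_j\ge0$ be compactly supported $B$--tame functions satisfying
{\rm(\ref{normal})}. Then there is an integer $k\ge0$ such that
$\int x^kH_j(x)e^{-ix}\,dx$ does not tend to $0$.
\end{lemma}

\noindent{\bf Proof.} Suppose that all these integrals tend to $0$. Constants below
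are independent of $j$ and $R$. By (\ref{tame}) and (\ref{normal}),
\begin{equation}\label{disc}
|H_j(z)|\le C(1+|x|)^D r^{-1}\qquad(0<r\le d(x),\ |z-x|<r/B).
\end{equation}
Pass to a subsequence along which the number of singular points is constant, and
each of them either stays bounded or tends to $\pm\infty$. The bounded ones lie in
$|x|<R_0/4$ for some $R_0\ge4$. Call the others $b_1,\dots,b_m$. They depend on $j$,
and we may assume $1\le|b_1|\le\dots\le|b_m|$.

We may also assume that $H_j\,dx$ converges vaguely to a positive measure $\sigma$.
By (\ref{normal}), $\sigma$ is nonzero, is supported in $[-1,\infty)$, and has
polynomial growth. If $x\ge R_0/2$, then $d(x)\ge x/2$ for large $j$. So by
(\ref{disc}) and Montel's theorem, $\sigma$ has a density $h$ on $(R_0/2,\infty)$.
This density is holomorphic on the union of the discs $|z-x|<x/(2B)$, $x\ge R_0/2$,
and $|h(z)|\le C|z|^D$ there.

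Fix $k$. Define integers recursively by
$$
E_i=k+D+N_1+\dots+N_i,\qquad N_{i+1}=E_i+3\qquad(0\le i\le m),
$$
and put
$$
q_j(x)=\prod_{i=1}^m(1-x/b_i)^{N_i},\qquad f_j(x)=x^kq_j(x)H_j(x).
$$
The polynomials $q_j$ have fixed degree and tend to $1$ coefficientwise. Our
supposition therefore gives
\begin{equation}\label{total}
\int f_j(x)e^{-ix}\,dx\to0 .
\end{equation}
Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$\eta(x)=\chi(x)-\chi(2x)$. We claim that
\begin{equation}\label{dyadic}
\Bigl|\int\eta(x/R)f_j(x)e^{-ix}\,dx\Bigr|\le C/R\qquad(R\ge R_0).
\end{equation}

Let $i$ be the number of the points $b_1,\dots,b_m$ that have modulus less than
$R/4$. Take a nonsingular $x$ with $R/2\le|x|\le2R$, put $r=\min(d(x),R/4)$, and
let $|z-x|<r/B$. Then $|1-z/b_l|\le4R$ for $l\le i$, and $|1-z/b_l|\le13$ for $l>i$.
If $r<R/4$, the singular point nearest to $x$ has modulus greater than $R/4$, so it
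is some $b_l$ with $l>i$. For that point $|1-z/b_l|\le8r/R$ and $N_l\ge N_{i+1}$.
If $r=R/4$, then $r/R$ is a constant. In either case (\ref{disc}) gives
$$
|f_j(z)|\le C R^{E_i}r^{-1}(r/R)^{N_{i+1}}=CR^{-3}r^{E_i+2}.
$$
By Cauchy's estimate,
$$
|f_j^{(\nu)}(x)|\le CR^{-3}r^{E_i+2-\nu}\le CR^{E_i-1-\nu}
\qquad(0\le\nu\le E_i+1).
$$
These derivatives tend to $0$ at the singular points in the region. So
$\eta(x/R)f_j(x)$, set equal to $0$ at those points, is of class $C^{E_i+1}$, and its
derivative of order $E_i+1$ is $O(R^{-2})$. Integration by parts proves
(\ref{dyadic}).

Now $1-\chi(x/R)=\sum_{l\ge1}\eta(x/(2^lR))$. Sum the estimates (\ref{dyadic}),
compare with (\ref{total}), and let $j\to\infty$ with $R$ fixed. This gives
\begin{equation}\label{cutoff}
\Bigl|\int\chi(x/R)\,x^ke^{-ix}\,d\sigma(x)\Bigr|\le C/R\qquad(R\ge R_0).
\end{equation}

Consider $L(w)=\int e^{-wx}\,d\sigma(x)$. It is holomorphic for
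$\operatorname{Re}w>0$, and $L(1)>0$. In the integral over $[R_0,\infty)$ we may
rotate the path to $R_0+e^{-i\vartheta}[0,\infty)$, with $\vartheta>0$ small. This
continues $L$ holomorphically to a neighborhood of $w=\sqrt{-1}$. Next,
$|h^{(\nu)}(x)|\le C_\nu x^{D-\nu}$ for $x\ge R_0$. So $k+D+2$ integrations by parts
give
$$
\Bigl|\int\bigl(1-\chi(x/R)\bigr)x^ke^{-wx}\,d\sigma(x)\Bigr|\le C/R,
\qquad w=\varepsilon+\sqrt{-1},
$$
uniformly for $0<\varepsilon\le1$. Let $\varepsilon\to0$ and use (\ref{cutoff}). We
obtain $|L^{(k)}(\sqrt{-1})|\le C/R$ for every $R\ge R_0$, so that derivative is $0$.
As $k$ was arbitrary, $L$ vanishes identically. This contradicts $L(1)>0$.
\hfill$\square$

\begin{proposition}\label{line}
For each $B$ there is an $N$ with the following property. If $g\ge0$ is $B$--tame,
is supported in $[-B,B]$, and has $\int g\ge1/B$, then
$$
\max_{k\le N}|\widehat g^{\,(k)}(t)|\ge t^{-N}\qquad\text{for all }t\ge N .
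$$
\end{proposition}

\noindent{\bf Proof.} Otherwise there are such functions $g_j$, and numbers
$t_j\ge j$, with $|\widehat g_j^{\,(k)}(t_j)|<t_j^{-j}$ for all $k\le j$. Apply
Lemma \ref{select} to $G_j(x)=g_j(x/t_j)$. Then $|a_j|\le Bt_j+1$. Taking
$x=2Bt_j+1$ in (\ref{normal}) shows that $M_j^{-1}=O(t_j^D)$. Hence, for each fixed
$k$,
$$
\int x^kH_j(x)e^{-ix}\,dx
=M_j^{-1}t_je^{ia_j}\int(t_js-a_j)^kg_j(s)e^{-it_js}\,ds
=O(t_j^{D+1+k-j}).
$$
This tends to $0$, contrary to Lemma \ref{separate}. \hfill$\square$

\section{General Subanalytic Distributions on Euclidean Space}\label{sec5}

We now pass from the line to $\R^n$ by projecting in every direction.

\begin{theorem}\label{lowerbound}
Let $0\ne u\in\cA(\R^n)$. Then there are $N$ and $c>0$ such that
\begin{equation}\label{jet}
\max_{|\alpha|\le N}|\partial^\alpha\widehat u(\xi)|\ge c\,(1+|\xi|)^{-N}
\qquad\text{for all }\xi\in\R^n .
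\end{equation}
In particular $\widehat u$ is slowly decreasing.
\end{theorem}

\noindent{\bf Proof.} If $u*\overline u$ satisfies an estimate of the form
(\ref{jet}), then so does $u$. This follows from the Leibniz rule, because the
derivatives of $\widehat{\overline u}$ have polynomial growth on $\R^n$. The
distribution $u*\overline u$ is real and nonzero, and it lies in $\cA(\R^n)$ by
Lemma \ref{closure}. So we may assume that $u$ is real. Some moment $u(x^\beta)$ is
nonzero, and an estimate for $x^\beta u$ implies one for $u$. So we may also assume
that $u(1)=1$. Write $u$ as a sum of terms (\ref{classA}) with $a$ real and
$|\alpha|\le m_0$.

Let $b(s)$ be the multiple of $\max(1-s^2,0)^{m_0+1}$ that has integral $1$. For a
unit vector $\omega$, put $g_\omega(s)=u\bigl(x\mapsto b(s-\omega\cdot x)\bigr)$.
This is the corresponding sum of the integrals
$$
(-\omega)^\alpha\int b^{(|\alpha|)}\bigl(s-\omega\cdot F(y)\bigr)\,a(y)\,dy .
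$$
It is continuous, and by the integration theorem it is constructible in
$(\omega,s)$. Moreover
\begin{equation}\label{slice}
\widehat g_\omega(t)=\widehat b(t)\,\widehat u(t\omega),\qquad \int g_\omega=1 .
\end{equation}
By Lemma \ref{constrtame} and the finiteness theorem, there is one $B$ such that
every $g_\omega$ is $B$--tame, is bounded by $B$, is supported in $[-B,B]$, and
changes sign at most $B$ times.

Choose $Q_\omega(s)=\pm\prod(s-z_l)$, with at most $B$ roots $z_l\in[-B,B]$, so that
$Q_\omega g_\omega\ge0$. Put $\varepsilon=1/(4B^2)$. The points within distance
$\varepsilon$ of a root contribute at most $1/2$ to $\int|g_\omega|\ge1$, and
elsewhere $|Q_\omega|\ge\varepsilon^B$. Hence
$\int Q_\omega g_\omega\ge\varepsilon^B/2$. So all the functions $Q_\omega g_\omega$
satisfy the hypotheses of Proposition \ref{line}, with one larger value of $B$.

Multiplication by $Q_\omega$ becomes, under Fourier transform, a differential
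operator in $t$ of bounded order with bounded coefficients. The derivatives of
$\widehat b$ are bounded. Therefore Proposition \ref{line} and (\ref{slice}) give
(\ref{jet}) for $\xi=t\omega$ outside some ball. On that ball the nonzero entire
function $\widehat u$ has bounded order of vanishing, by compactness. So (\ref{jet})
holds everywhere once $N$ is increased and $c$ is decreased.

Finally, Cauchy's estimate turns (\ref{jet}) into
$\sup_{|\zeta-\xi|\le1}|\widehat u(\zeta)|\ge c'(1+|\xi|)^{-N}$. Thus $\widehat u$ is
slowly decreasing. \hfill$\square$
\medskip

Combining Theorem \ref{lowerbound} with Theorem \ref{criterion} and Lemma
\ref{closure}, we have

\begin{theorem}\label{euclid}
Convolution by a nonzero subanalytic distribution maps each of $C^\infty(\R^n)$ and
$\cD'(\R^n)$ onto itself. In particular this holds for averaging over the translates
of any nonempty bounded subanalytic set, with respect to Hausdorff measure of its
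own dimension. It also holds for the mean value operator $M^x$ of any closed
subgroup $K\subset O(n)$ and any $x\in\R^n$.
\end{theorem}

No curvature, convexity or smoothness condition is imposed on the set.

\section{The Symmetric Case}\label{sec6}

Now let $X=G/K$ be of noncompact type, of any rank. Define $\cA(X)$ by means of the
identification of $X$ with $\gp$.

\begin{theorem}\label{symm}
Let $\mu\in\cA(X)$ be nonzero and $K$--invariant. Then $s_\mu$ satisfies an estimate
of the form {\rm(\ref{jet})} on $\ga^*$. The operator $T_\mu$ maps $C^\infty(X)$ onto
itself and has a fundamental solution.
\end{theorem}

\noindent{\bf Proof.} Let $u=A_*(e^{\rho\circ A}\mu)$, a distribution on $\ga$. The map
$A$ is analytic, so $u\in\cA(\ga)$ by Lemma \ref{closure}. From (\ref{sph}) and the
$K$--invariance of $\mu$,
$$
s_\mu(\lambda)=\mu\bigl(e^{(i\lambda+\rho)\circ A}\bigr)=\widehat u(-\lambda).
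$$
Since $s_\mu$ is not identically zero, $u\ne0$. Now apply Theorem \ref{lowerbound}
and the second part of Theorem \ref{criterion}. \hfill$\square$
\medskip

The invariant probability measure on $Kx$ is the image of Haar measure under the
analytic map $k\mapsto kx$. So it belongs to $\cA(X)$, whether $x$ is regular or
singular. This answers the question left open in \cite{CGK}.

\begin{theorem}\label{meanvalue}
Let $X$ be a riemannian symmetric space of noncompact type and let $x\in X$. Then
$M^x:C^\infty(X)\to C^\infty(X)$ is surjective, and $M^x$ has a fundamental solution.
Further, there are $N$ and $c>0$ such that
$$
\max_{|\alpha|\le N}|\partial_\lambda^\alpha\varphi_\lambda(x)|
\ge c\,(1+|\lambda|)^{-N}\qquad\text{for all }\lambda\in\ga^* .
$$
\end{theorem}

Geodesic balls and spheres about the base point correspond to euclidean balls and
spheres in $\gp$, and their riemannian measures have analytic densities. Invariant
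differential operators correspond to distributions supported at the base point. So
Theorem \ref{symm} also applies to ball averages and sphere averages in every rank,
and to every nonzero finite linear combination of these, of the $M^x$, and of
invariant differential operators. One example is $M^x-1$, for $x$ different from the
base point.

\begin{remark}{\rm
Analytic data cannot be replaced by smooth data. Convolution by a function in
$C_c^\infty(\R^n)$ maps $\cD'(\R^n)$ into $C^\infty(\R^n)$, so it has no fundamental
solution. Theorem \ref{meanvalue} also fails for compact type: on the sphere $S^2$,
averaging over circles of radius $\pi/2$ produces only even functions. Finally, our
argument uses compactness and gives no explicit value for the exponent $N$.}
\end{remark}

\end{document}
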